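# Ginelli's algorithm converges: a proof by one LU factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Noethen's convergence theorems for Ginelli's algorithm for covariant Lyapunov vectors. It covers discrete and continuous time, arbitrary multiplicities and independent run times, with the full spectral-gap rate. One LU factorization of the initial matrix gives an exact formula for the output, from which the error can be read off. The proof also separates the effects of the two run times, and it shows that every invertible initialization of the backward phase works.

## 1. Setting and results

### The hypothesis

Let $\mathbb T=\mathbb Z$ or $\mathbb R$, and let $(\Phi_t)_{t\in\mathbb T}$ be invertible real $d\times d$ matrices. For a linear cocycle along the orbit of a point $\omega_0$, take $\Phi_t=\Phi(t,\omega_0)$. The propagator from time $a$ to time $b$ is then $\Phi_b\Phi_a^{-1}$. We assume only the following.

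**(R)** There are real numbers $\lambda_1>\dots>\lambda_p$ and a splitting $\mathbb R^d=E_1\oplus\dots\oplus E_p$, with $\dim E_i=d_i\ge1$, such that as $|t|\to\infty$
$$
\|\Phi_tx\|\le e^{\lambda_it+o(|t|)}\quad\text{for each }x\in E_i,
\qquad
|\det\Phi_t|=e^{t\sum_i d_i\lambda_i+o(|t|)}.
$$

The $\lambda_i$ are the Lyapunov exponents and the $E_i$ are the Oseledets spaces. Condition (R) follows from the statement of the multiplicative ergodic theorem, which is what defines these objects. The Appendix checks it under the assumptions of [7].

Put $\gamma_i=\lambda_i-\lambda_{i+1}$ for $1\le i<p$, and $\gamma_0=\gamma_p=\infty$, with $e^{-\infty}=0$. Let
$$
g_i=\min(\gamma_{i-1},\gamma_i),\qquad \gamma=\min_i\gamma_i .
$$

### Notation

Vector norms are Euclidean, matrix norms are operator norms, and $\operatorname{vol}$ is Lebesgue measure on the space in question. The condition number is $\kappa(A)=\|A\|\|A^{-1}\|$, with $\kappa(A)=\infty$ for singular $A$.

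Matrices are divided into blocks of sizes $d_1,\dots,d_p$. Let $J_i$ be the $i$-th block column of the identity, so that $AJ_i$ is the $i$-th block column of $A$. Let $\mathcal U$ be the vector space of block upper triangular matrices. Its invertible elements form a group.

The distance between subspaces is $\operatorname{dist}(Y,E)=\|P_Y-P_E\|$, where $P$ denotes orthogonal projection. When $\dim Y=\dim E$, we have the standard formula [6, §2.5]
$$
\operatorname{dist}(Y,E)=\max_{x\in E,\ \|x\|=1}\ \min_{y\in Y}\|x-y\|. \tag{1}
$$

### The algorithm

Ginelli's algorithm [4] takes positive run times $s,t\in\mathbb T$, an invertible matrix $B$, and a matrix $A\in\mathcal U$. It propagates the columns of $B$ from time $-s$ to time $t$ and orthonormalizes them. It then forms linear combinations with coefficients $A$ and propagates these back to time $0$:
$$
\Phi_t\Phi_{-s}^{-1}B=QR,\qquad X=\Phi_t^{-1}QA,\qquad Y_i=\operatorname{range}(XJ_i). \tag{2}
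$$
Here $Q$ is orthogonal and $R$ is upper triangular with positive diagonal. The space $Y_i$ is the approximation to $E_i$. In the notation of [7], $s=t_1$, $t=t_2$, and the columns of $B$, $A$ and $QA$ are $(b)$, $(\alpha)$ and $(b')$.

If $p=1$, then $Y_1=E_1=\mathbb R^d$ for all invertible $A$ and $B$, and there is nothing to prove. We assume $p\ge2$ from now on.

### The theorem

Write $m=\min(s,t)$. Limits as $m\to\infty$ impose no relation between $s$ and $t$. In particular, $\limsup_{m\to\infty}$ means $\lim_{\tau\to\infty}\sup_{s,t\ge\tau}$.

**Theorem 1** (Noethen [7, Theorems 4.1 and 4.2]). *Assume (R).*

**(a)** *Let $\mathcal K\subset\mathbb R^{d\times d}\times\mathcal U$ be compact and let $\varepsilon>0$. As $m\to\infty$,*
$$
\operatorname{vol}\big\{(B,A)\in\mathcal K:\ B\text{ is singular, or }\operatorname{dist}(Y_i,E_i)>e^{-(g_i-\varepsilon)m}\text{ for some }i\big\}\longrightarrow0 .
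$$

**(b)** *Let $\mathbb T=\mathbb Z$. For almost every $(B,A)\in\mathbb R^{d\times d}\times\mathcal U$, the matrix $B$ is invertible and*
$$
\limsup_{m\to\infty}\frac1m\log\operatorname{dist}(Y_i,E_i)\le-g_i\qquad\text{for all }i.
$$

In continuous time, convergence in measure cannot be improved to convergence almost everywhere [7, Example 3.7].

### Previous proofs

Ershov and Potapov [3] analysed the forward phase. Ginelli, Chaté, Livi and Politi [5] analysed the backward phase for simple spectrum, assuming that the forward phase had converged exactly. The two complete proofs I know are due to Noethen; see also his thesis [10].

- The proof in [7] compares the propagated flags with singular vectors. It takes convergence rates for those vectors from inside a proof of the multiplicative ergodic theorem. It tracks an admissibility parameter through both phases, controls intersections of subspaces by alternating projections, and needs a quantitative measure estimate for each phase.
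- The later proof [8] avoids singular vectors. It uses separate forward and backward estimates on Grassmannians, uniform growth bounds from proofs of the multiplicative ergodic theorem, and a genericity theorem for "well-separating common complements" from the companion paper [9]. It gives the analogue of (b) for almost every orbit of an ergodic system. It also applies to non-invertible cocycles on Hilbert spaces, which are not treated here.

### What is new

The main contribution is the proof. It handles both phases through the single identity (7) below. It needs no convergence of singular vectors, no estimate for intersections of subspaces, and no propagation of transversality from one phase to the next. Apart from (1), it uses only basic matrix algebra, Fubini's theorem and the Borel–Cantelli lemma.

Both parts of Theorem 1 follow from one sharper estimate.

**Theorem 2.** *Assume (R), and let $0<\varepsilon<\gamma$ and $M>0$. There are constants $c,\tau>0$ and compact sets $\mathcal Z_s\subset\mathbb R^{d\times d}$, for $s\ge\tau$, with*
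$$
\operatorname{vol}(\mathcal Z_s)\le e^{-\varepsilon s/2}
$$
*and the following property. If $s,t\ge\tau$, $\|B\|\le M$ and $B\notin\mathcal Z_s$, then $B$ is invertible, and for every invertible $A\in\mathcal U$ and every $i$,*
$$
\operatorname{dist}(Y_i,E_i)\le c\left(e^{-(\gamma_i-\varepsilon)s}+\kappa(A)\,e^{-(\gamma_{i-1}-\varepsilon)t}\right). \tag{3}
$$

In contrast with the convergence theorems stated in [7, 8], each run time is paired with its own gap, and the only condition on $A$ is invertibility.

**Sources of the ideas.** Conjugating an LU factor by a diagonal matrix is Wilkinson's device for the QR eigenvalue algorithm [13]. A related triangular identity for the idealized backward phase appears in [5, §4.1]. Lemma 3 is a classical fact about Lyapunov regular systems; see [1]. Lemma 4 uses the column-distance argument of random matrix theory (see [11]) to bound an LU factor, in the spirit of [12]. Summing the measures of exceptional sets over integer times is as in [7, 9].

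## 2. Two lemmas

Let $C$ be a matrix whose $i$-th block column is a basis of $E_i$, so that $E_i=\operatorname{range}(CJ_i)$. Define $D^t$ and $N_t$ by
$$
D^t=\operatorname{diag}\big(e^{\lambda_1t}I_{d_1},\dots,e^{\lambda_pt}I_{d_p}\big),\qquad \Phi_t=N_tD^tC^{-1}. \tag{4}
$$

**Lemma 3.** *As $|t|\to\infty$, $\kappa(N_t)=e^{o(|t|)}$.*

*Proof.* Each column of $N_t=\Phi_tCD^{-t}$ has the form $e^{-\lambda_it}\Phi_tx$ with a fixed $x\in E_i$. So (R) gives $\|N_t\|\le e^{o(|t|)}$, and it also gives $|\det N_t|=e^{o(|t|)}$. Since $|\det N_t|$ is the product of the singular values, $1\le\kappa(N_t)\le\|N_t\|^d/|\det N_t|$. ∎

The second lemma says that most matrices have an LU factorization in which $L$ is not too large.

**Lemma 4.** *For each $\delta>0$ there is a compact set $\mathcal S_\delta\subset\mathbb R^{d\times d}$, of volume at most $2^{d^2}d^{5/2}\delta$, with the following property. Every $G\notin\mathcal S_\delta$ with $\|G\|\le1$ factors as $G=LU$, where $U\in\mathcal U$ is invertible, $L$ is block lower triangular with identity diagonal blocks, and $\|LJ_i\|\le1/\delta$ for all $i$.*

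*Proof.* Let $G_k$ be the upper left $k\times k$ corner of $G$. Let $\mathcal S_\delta$ consist of those $G$ with $\|G\|\le1$ such that $\|G_kv\|\le\delta$ for some $k\le d$ and some unit vector $v\in\mathbb R^k$.

Such a $v$ has a coordinate with $|v_j|\ge d^{-1/2}$. Column $j$ of $G_k$ then lies within $\sqrt d\,\delta$ of the span of the other columns of $G_k$. Fix $k$, $j$ and the remaining $d^2-k$ entries of $G$, which lie in $[-1,1]$. The column is confined to the part of the unit ball of $\mathbb R^k$ within $\sqrt d\,\delta$ of a fixed hyperplane. This set has volume at most $2^k\sqrt d\,\delta$. Fubini's theorem and a sum over the at most $d^2$ pairs $(k,j)$ give the volume bound.

Now let $\|G\|\le 1$ and $G\notin\mathcal S_\delta$, so that $\|G_k^{-1}\|\le1/\delta$ for all $k$. Define $W\in\mathcal U$ by its block columns,
$$
WJ_i=\begin{pmatrix}G_{k_i}^{-1}&0\\0&0\end{pmatrix}J_i,\qquad k_i=d_1+\dots+d_i,
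$$
and put $L=GW$. Then $\|LJ_i\|\le1/\delta$. The first $k_i$ rows of $LJ_i$ equal those of $J_i$, so $L$ has the required form. In particular $\det L=1$, so $W$ is invertible. Take $U=W^{-1}$. ∎

## 3. Proof of Theorem 2

Throughout, $s,t\ge\tau$, where $\tau$ is large and depends only on $(\Phi_t)$, $C$, $\varepsilon$ and $M$.

**Step 1: factor the input.** Let $\delta=e^{-\varepsilon s}$. Let $\mathcal Z_s$ be the image of $\mathcal S_\delta$ under the linear bijection
$$
G\longmapsto M\,\|N_{-s}^{-1}\|\,N_{-s}\,G .
$$
This map multiplies volume by at most $(M\kappa(N_{-s}))^{d^2}$, which is $e^{o(s)}$ by Lemma 3. Hence $\operatorname{vol}(\mathcal Z_s)\le e^{-\varepsilon s/2}$ for large $\tau$.

Let $\|B\|\le M$ and $B\notin\mathcal Z_s$. The preimage of $B$ has norm at most $1$ and lies outside $\mathcal S_\delta$. Apply Lemma 4 to it and absorb the scalar into $U$. This gives
$$
N_{-s}^{-1}B=LU,\qquad \|LJ_i\|\le e^{\varepsilon s}.
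$$
In particular, $B$ is invertible.

For $r\ge s$ put $L_r=D^rLD^{-r}$. The matrix $(L_r-I)J_i$ is obtained from $LJ_i$ by setting the block rows $j\le i$ to zero and multiplying each block row $j>i$ by $e^{(\lambda_j-\lambda_i)r}\le e^{-\gamma_is}$. Therefore
$$
\|(L_r-I)J_i\|\le e^{-(\gamma_i-\varepsilon)s}\qquad(r\ge s). \tag{5}
$$
For large $\tau$ it follows that $\|L_r-I\|\le p\,e^{-(\gamma-\varepsilon)s}\le\frac12$. Thus $\|L_r\|\le\frac32$ and $\kappa(L_r)\le3$ for all $r\ge s$.

**Step 2: compute the output.** By (2) and (4),
$$
QR=N_tD^{s+t}N_{-s}^{-1}B=N_tD^{s+t}LU=N_tL_{s+t}D^{s+t}U .
$$
Rearranging and multiplying by $A$, we obtain two expressions for the same matrix:
$$
T:=D^{s+t}UR^{-1}A=L_{s+t}^{-1}N_t^{-1}QA .
$$
The first shows that $T$ is invertible and block upper triangular. Since $Q$ is orthogonal, the second shows that
$$
\kappa(T)\le3\,\kappa(N_t)\,\kappa(A)\le3\,e^{\varepsilon t}\kappa(A) \tag{6}
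$$
for large $\tau$, by Lemma 3. This bound does not involve $s$, which is why the two run times may be unrelated.

The output is $X=CD^{-t}N_t^{-1}QA=CD^{-t}L_{s+t}T$. Since $D^{-t}L_{s+t}=L_sD^{-t}$, this reads
$$
\boxed{\,X=C\,L_s\,D^{-t}\,T\,} \tag{7}
$$

**Step 3: read off the error.** Because $T$ is block triangular, its diagonal block $T_{ii}$ is invertible and $T_{ii}^{-1}$ is a diagonal block of $T^{-1}$. So $TJ_iT_{ii}^{-1}$ has norm at most $\kappa(T)$. Its block row $i$ is the identity, and its block rows $j>i$ vanish.

Multiplication by $e^{\lambda_it}D^{-t}$ fixes block row $i$ and multiplies each block row $j<i$ by $e^{(\lambda_i-\lambda_j)t}\le e^{-\gamma_{i-1}t}$. Hence
$$
D^{-t}TJ_i\cdot e^{\lambda_it}T_{ii}^{-1}=J_i+\Delta,\qquad \|\Delta\|\le\kappa(T)\,e^{-\gamma_{i-1}t}. \tag{8}
$$
Right multiplication by an invertible matrix does not change the range. So (7) and (8) give
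$$
Y_i=\operatorname{range}\big(CL_s(J_i+\Delta)\big)=\operatorname{range}\big(C(J_i+H)\big),
\qquad H=(L_s-I)J_i+L_s\Delta .
$$
By (5), (6) and (8),
$$
\|H\|\le e^{-(\gamma_i-\varepsilon)s}+\tfrac92\,\kappa(A)\,e^{-(\gamma_{i-1}-\varepsilon)t}.
$$

A unit vector $x\in E_i$ can be written as $x=CJ_iv$ with $\|v\|\le\|C^{-1}\|$, and then $x+CHv\in Y_i$. Also $\dim Y_i=d_i$, because $X$ is invertible. Formula (1) now gives
$$
\operatorname{dist}(Y_i,E_i)\le\kappa(C)\,\|H\| .
$$
This proves (3) with $c=5\kappa(C)$. ∎

## 4. Proof of Theorem 1

Let $0<\varepsilon<\gamma$ and $M>0$. Since $\kappa(A)\ge1$, Theorem 2 gives
$$
\operatorname{dist}(Y_i,E_i)\le2c\,\kappa(A)\,e^{-(g_i-\varepsilon)m} \tag{9}
$$
whenever $m\ge\tau$, $\|B\|\le M$, $B\notin\mathcal Z_s$ and $A$ is invertible. The singular matrices form a null set in $\mathcal U$, because the determinant is a nonzero polynomial on $\mathcal U$.

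**(a)** The set in the statement is measurable, since the $Y_i$ depend continuously on invertible pairs $(B,A)$. Choose $M$ so that $\|A\|,\|B\|\le M$ on $\mathcal K$.

For large $m$, if $B\notin\mathcal Z_s$ and $\kappa(A)\le m$, then $B$ is invertible and (9) gives $\operatorname{dist}(Y_i,E_i)\le e^{-(g_i-2\varepsilon)m}$ for all $i$. The other pairs in $\mathcal K$ have volume at most a constant times
$$
e^{-\varepsilon m/2}+\operatorname{vol}\{A\in\mathcal U:\ \|A\|\le M,\ \kappa(A)>m\}.
$$
The sets in the second term are bounded and decrease to a set of singular matrices. So both terms tend to $0$ as $m\to\infty$. Since $\varepsilon$ can be arbitrarily small, (a) follows.

**(b)** For $\mathbb T=\mathbb Z$ we have $\sum_{s\ge\tau}\operatorname{vol}(\mathcal Z_s)<\infty$. By the Borel–Cantelli lemma, almost every $B$ with $\|B\|\le M$ lies in only finitely many $\mathcal Z_s$. Such a $B$ is invertible, and (9) gives
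$$
\limsup_{m\to\infty}\frac1m\log\operatorname{dist}(Y_i,E_i)\le-g_i+\varepsilon
$$
for every invertible $A\in\mathcal U$. Let $\varepsilon\to0$ and $M\to\infty$ along sequences, and discard the countably many null sets. ∎

## 5. Remarks

**The exceptional backward inputs are exactly the singular ones.** The proof of (b) gives one full-measure set of matrices $B$ that works for all invertible $A\in\mathcal U$. If $A$ is singular, then so is $X$, and $Y_1+\dots+Y_p\ne\mathbb R^d$. Subspaces close enough to $E_1,\dots,E_p$ span $\mathbb R^d$, so in this case the $Y_i$ cannot all converge to the $E_i$.

**Other points of the orbit.** At time $u$ the computed space is $\Phi_uY_i$ and the Oseledets space is $\Phi_uE_i$. The last paragraph of Step 3, with $\Phi_uC$ in place of $C$, bounds their distance by $\kappa(\Phi_uC)\|H\|$. So (b) holds uniformly on bounded intervals of $\mathbb Z$, which is [7, Corollary 4.3].

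**Both rates in (3) occur.** Take $d=p=3$, $\Phi_t=D^t$, $B=I+e_3e_2^{\mathsf T}$ and $A=I+e_1e_2^{\mathsf T}$. With $\eta=e^{-\gamma_2(s+t)}$, the first two columns of $Q$ are $e_1$ and $(e_2+\eta e_3)/\sqrt{1+\eta^2}$. Hence $Y_2$ is spanned by
$$
\big(\sqrt{1+\eta^2}\;e^{-\gamma_1t},\ 1,\ e^{-\gamma_2s}\big)^{\mathsf T},
$$
and $\operatorname{dist}(Y_2,E_2)$ is comparable to $e^{-\gamma_2s}+e^{-\gamma_1t}$.

## Appendix: the assumptions of [7] imply (R)

The deterministic multiplicative ergodic theorem [2, §3.4] has two hypotheses. The propagators from time $t$ to time $t+h$, for $h\in[0,1]\cap\mathbb T$, and their inverses grow subexponentially as $t\to\infty$, uniformly in $h$. Also, $\lim_{t\to\infty}t^{-1}\log\|\wedge^k\Phi_t\|$ exists in $[-\infty,\infty)$ for every $k$.

The theorem concludes that the singular values of $\Phi_t$ have exponential growth rates $\infty>\lambda_1>\dots>\lambda_p$, with multiplicities $d_i$, and that
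$$
V_i=\Big\{x:\ \lim_{t\to\infty}t^{-1}\log\|\Phi_tx\|\le\lambda_i\Big\}
$$
is a subspace of dimension $d_i+\dots+d_p$.

In [7, §3.1] these hypotheses are imposed in both time directions. The backward exponents are assumed to be the numbers $-\lambda_i$, with the same multiplicities. Thus all $\lambda_i$ are finite, and
$$
F_i=\Big\{x:\ \lim_{t\to\infty}t^{-1}\log\|\Phi_{-t}x\|\le-\lambda_i\Big\}
$$
has dimension $d_1+\dots+d_i$. It is further assumed that $F_i\cap V_{i+1}=\{0\}$. The Oseledets spaces are defined as $E_i=F_i\cap V_i$.

Counting dimensions gives $\dim E_i\ge d_i$. The sum of the $E_i$ is direct, because $E_1+\dots+E_i\subset F_i$ and $E_{i+1}\subset V_{i+1}$. Hence $\dim E_i=d_i$ and $\bigoplus_iE_i=\mathbb R^d$. The growth bound in (R) is the definition of $F_i\cap V_i$. The determinant condition holds because $|\det\Phi_t|$ is the product of the singular values.

## References

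1. L. Ya. Adrianova, *Introduction to Linear Systems of Differential Equations*, Transl. Math. Monographs 146, AMS, 1995.
2. L. Arnold, *Random Dynamical Systems*, Springer, 1998.
3. S. V. Ershov and A. B. Potapov, On the concept of stationary Lyapunov basis, *Physica D* 118 (1998), 167–198.
4. F. Ginelli, P. Poggi, A. Turchi, H. Chaté, R. Livi and A. Politi, Characterizing dynamics with covariant Lyapunov vectors, *Phys. Rev. Lett.* 99 (2007), 130601.
5. F. Ginelli, H. Chaté, R. Livi and A. Politi, Covariant Lyapunov vectors, *J. Phys. A* 46 (2013), 254005. arXiv:1212.3961.
6. G. H. Golub and C. F. Van Loan, *Matrix Computations*, 4th ed., Johns Hopkins University Press, 2013.
7. F. Noethen, A projector-based convergence proof of the Ginelli algorithm for covariant Lyapunov vectors, *Physica D* 396 (2019), 18–34. arXiv:1802.08461.
8. F. Noethen, Computing covariant Lyapunov vectors in Hilbert spaces, *J. Comput. Dyn.* 8 (2021), 325–352. arXiv:1907.12458.
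9. F. Noethen, Well-separating common complements of a sequence of subspaces of the same codimension in a Hilbert space are generic, arXiv:1906.08514 (2019).
10. F. Noethen, *Computing covariant Lyapunov vectors: A convergence analysis of Ginelli's algorithm*, dissertation, Universität Hamburg, 2019.
11. M. Rudelson and R. Vershynin, The Littlewood–Offord problem and invertibility of random matrices, *Adv. Math.* 218 (2008), 600–633.
12. A. Sankar, D. A. Spielman and S.-H. Teng, Smoothed analysis of the condition numbers and growth factors of matrices, *SIAM J. Matrix Anal. Appl.* 28 (2006), 446–476.
13. J. H. Wilkinson, Convergence of the LR, QR, and related algorithms, *Comput. J.* 8 (1965), 77–84.
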